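\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\varepsilon}

\begin{document}
\title[Zero entropy of spy billiards]{Zero entropy of polygonal billiards with spy mirrors by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Skripchenko and Troubetzkoy that the topological entropy of a polygonal billiard with one-sided mirrors vanishes. For tables with algebraic vertices the same count bounds the complexity by $\exp(Cn^{2/3})$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Billiards with one-sided mirrors}
Let $Q\subset\mathbb R^2$ be a polygon, not necessarily rational, convex or simply connected. Place in it finitely many segments, called \emph{one-sided} or \emph{spy mirrors}, each reflecting on one face and transparent on the other. A particle travels in $Q$ along straight lines. It bounces off the boundary of $Q$ and off the reflecting faces by the usual law, and it keeps its direction when it meets a transparent face. Different orbits can merge at a mirror, so the motion is not invertible.

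Boshernitzan and Kornfeld \cite{BK} introduced these billiards in the rational case, where they lead to interval translation maps. Skripchenko and Troubetzkoy studied a square table in \cite{ST1} and proved in \cite{ST2} that every table has zero topological entropy. We give a simpler proof of that theorem, which is also effective.

\subsection{Topological entropy}
The \emph{sides} of a table with $q$ boundary segments and $r$ mirrors are the boundary segments and the faces of the mirrors, $q+2r$ in all. The $q+r$ segments do not overlap, and their union is denoted by $\Gamma$. A \emph{vertex} is an end point of one of them or a point where two of them cross. Flat angles are allowed. An orbit that reaches a vertex is not continued.

A \emph{phase point} consists of a side and the velocity of a particle that has just hit this side. The velocity is a unit vector transversal to the side, whose base point is not a vertex. The billiard map $T$ passes to the next collision, a passage through a transparent face being counted as a collision. Let $X$ be the set of phase points whose whole forward orbit is defined. For $x\in X$ let $a_i(x)$ be the side of $T^ix$. The codes $(a_i(x))_{i\ge0}$ form a set $\Sigma^+$, invariant under the shift $\sigma$. The \emph{complexity} $p(n)$ is the number of words $a_0(x)\dots a_{n-1}(x)$. Taking the closure of $\Sigma^+$ adds no words, so $h_{top}(\overline{\Sigma^+},\sigma)=\lim\frac1n\log p(n)$.

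\begin{theorem}[\cite{ST2}, Theorem 1]\label{main}
Every polygon with spy mirrors satisfies
$$h_{top}(\overline{\Sigma^+},\sigma)=0 .$$
\end{theorem}

The other entropy statement of \cite{ST2} concerns the attractor $\mathcal A=\bigcap_{n\ge0}T^nX$, the space $\Omega$ of two-sided orbits with the product topology, and the space $\Sigma$ of two-sided sequences all of whose tails lie in $\Sigma^+$. There it is a step towards Theorem \ref{main}; here it is a consequence.

\begin{theorem}[\cite{ST2}, Theorem 2]\label{second}
The systems $(\mathcal A,T)$, $(\overline\Omega,\sigma)$ and $(\overline\Sigma,\sigma)$ have zero topological entropy.
\end{theorem}

Without mirrors, Theorem \ref{main} is due to Katok \cite{K}, with later proofs by Galperin, Kr\"uger and Troubetzkoy \cite{GKT} and by Gutkin and Haydn \cite{GH}. The proof in \cite{ST2} builds on the first two. It passes to the inverse limit, analyses strips of orbits with Birkhoff's recurrence theorem, and treats separately the measures carried by singular orbits. It then applies Rokhlin's theory, the variational principle and Bowen's theorem on the non-wandering set. The proof in \cite{GH} is set up for invertible maps, and estimates the length and the multiplicity of the singular set.

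Our proof of Theorem \ref{main} uses none of these tools. Two orbits acquire different codes only when an unfolded vertex comes between them. We sort the orbits of length $n$ into polynomially many thin beams. The vertices that split one beam during $m$ consecutive collisions are almost collinear. They come from a finite configuration, so they are exactly collinear. The same argument, applied inside a line, reduces them to a single point, and a point can split a beam in at most three ways.

The closest earlier argument is Buzzi's proof that piecewise isometries have zero entropy \cite{Bu}, extended by Kruglikov and Rypdal to an entropy bound for piecewise affine maps \cite{KR}. From these works we borrow the plan of cutting time into blocks and inducting on a dimension. They bound the multiplicity of singularities by means of iterated differentials at singular points. We induct instead on the dimension of a subspace containing the splitting vertices. This applies directly to the billiard map, which is not a piecewise isometry, and it never requires following a singular orbit.

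\subsection{A complexity estimate in a special case}
Scheglov \cite{S1,S2} obtained explicit subexponential bounds for almost every triangle, and \cite{ST2} contains explicit bounds for certain symmetric tables and for squares with vertical mirrors. Our count gives such a bound whenever the table is algebraic.

\begin{theorem}\label{alg}
If all vertices of a polygon with spy mirrors have algebraic coordinates, then there is $C>0$ such that $p(n)\le\exp(Cn^{2/3})$ for all $n\ge1$.
\end{theorem}

\section{Proofs of the entropy results}

\subsection{Unfolding and splitting}
Assume that $0\in Q$ and $\operatorname{diam}Q\le1$. Let $V$ be the set of vertices. For $x\in X$ let $\ell_x$ be the oriented line spanned by the vector $x$, and let $f_x:\mathbb R^2\to\mathbb R$ be the signed distance to $\ell_x$, positive on the left. Signs take the three values $-,0,+$.

\begin{lemma}\label{signs}
If $a_0(x)=a_0(y)$ and $f_x,f_y$ have the same sign at every vertex, then $a_1(x)=a_1(y)$.
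\end{lemma}

\begin{proof}
For $s\in[0,1]$, the sign of $f^s=(1-s)f_x+sf_y$ at each vertex is independent of $s$. The signs at the two ends of the side $a_0(x)$ are opposite, so $\ell^s=\{f^s=0\}$ is a line crossing that side. Orient it so that $f^s>0$ on its left. If $\ell^s$ contains two vertices, it does not move and $x=y$.

Otherwise, cut $\Gamma$ at the vertices into disjoint open edges. Then $\ell^s\cap\Gamma$ consists of the vertex where $f^s$ vanishes, if there is one, and of one point on each edge whose ends have opposite signs. These signs also determine from which face the edge is approached. The intersection points move continuously with $s$ and never meet, so their order along $\ell^s$ is constant. For $s=0$ and $s=1$, the next collision is the point that follows the crossing with $a_0(x)$ in this order. Hence $a_1(x)=a_1(y)$.
\end{proof}

Let $\rho_a$ be the reflection in the side $a$, or the identity if $a$ is transparent. The unfolding of the orbit of $x$ is given by the isometries
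$$g_0=\mathrm{id},\qquad g_i=\rho_{a_1(x)}\cdots\rho_{a_i(x)} .$$
The map $g_i$ carries the oriented line $\ell_{T^ix}$ to $\ell_x$, so
\begin{equation}\label{unfold}
f_x\circ g_i=\pm f_{T^ix},
\end{equation}
where the sign, like $g_i$ itself, depends only on $a_1(x)\dots a_i(x)$.

Suppose that the codes of $x$ and $y$ agree at the indices $0,\dots,i$ and differ at $i+1$. We say that a point $v$ \emph{splits $x$ and $y$ at time $i$} if $v\in g_i(V)$ and $f_x(v),f_y(v)$ have different signs. Such a point exists, by \eqref{unfold} and Lemma \ref{signs} applied to $T^ix$ and $T^iy$. By \eqref{unfold} again, if $0\le t\le i$ then $g_t^{-1}v$ splits $T^tx$ and $T^ty$ at time $i-t$.

Every point that splits two orbits at a time less than $m$ lies in the finite set
$$V_m=\{\rho_{c_1}\cdots\rho_{c_i}v:\ 0\le i<m,\ c_1,\dots,c_i\text{ sides},\ v\in V\}.$$
Consecutive copies of $Q$ in an unfolding intersect, so $V_m$ is contained in the disc $D_m=\{|z|\le m\}$. Choose $\eps_m\in(0,1]$ smaller than half of every nonzero distance in $V_m$, and smaller than half of every altitude of a nondegenerate triangle with vertices in $V_m$. Then:
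\begin{itemize}
\item[$(*)$] A subset of $V_m$ lying within $\eps_m$ of a line is contained in a line. A subset of $V_m$ lying within $\eps_m$ of a point has at most one element.
\end{itemize}

\subsection{Lowering the dimension}
Let $W$ be a point, a line or the whole plane. Call $F\subset X$ \emph{$(n,W)$-split} if any two distinct elements of $F$ are split by a point of $W$ at a time less than $n$. The elements of such a set have the same letter $a_0$ and distinct words $a_0\dots a_n$. Let $N_k(n)$ be the largest cardinality of an $(n,W)$-split set with $\dim W=k$. Then
\begin{equation}\label{ends}
N_0(n)\le3,\qquad p(n+1)\le(q+2r)\,N_2(n).
\end{equation}
The first inequality holds because there are three signs. For the second, choose one phase point for each word of length $n+1$ with a given first letter; these points form an $(n,\mathbb R^2)$-split set.

\begin{proposition}\label{key}
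For $k\in\{1,2\}$ and all $m,n\ge1$,
$$N_k(n)\le(8n/\eps_m)^3\,N_{k-1}(m)^{\lceil n/m\rceil}.$$
\end{proposition}

\begin{proof}
Put $\eps=\eps_m$, and let $F$ be $(n,W)$-split with $\dim W=k$. Any two elements of $F$ are split by a point of the convex set $W\cap D_n$. Choose orthonormal coordinates on $W$ centred at its point nearest to $0$, so that $|z|\le n$ on $W\cap D_n$.

\emph{Sorting into beams.} At most three $x\in F$ have $f_x$ of constant sign on $W\cap D_n$, and we set them aside. For every other $x$, the restriction of $f_x$ to $W$ is nonconstant and has a zero in $W\cap D_n$. It is therefore a positive multiple of
$$\phi_x(z)=\langle u_x,z\rangle+b_x,\qquad |u_x|=1,\quad |b_x|\le n .$$
Cut $[-n,n]$ into at most $7n/\eps$ intervals of length at most $\eps/3$. Sort the points $x$ according to the intervals containing the $k+1$ coordinates of $(nu_x,b_x)$. This gives at most $(7n/\eps)^3$ classes, the \emph{beams}. If $x,y$ are in the same beam, then $|\phi_x-\phi_y|\le\eps$ on $W\cap D_n$.

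Fix a beam $B$ and $x_0\in B$, and let $H\subset W$ be the zero set of $\phi_{x_0}$. It has dimension $k-1$. If $v\in W\cap D_n$ splits $x,y\in B$, then $0$ lies between $\phi_x(v)$ and $\phi_y(v)$. Hence
\begin{equation}\label{near}
\operatorname{dist}(v,H)=|\phi_{x_0}(v)|\le\eps .
\end{equation}

\emph{Counting in a beam.} Fix a word $a_0\dots a_t$, and with it the isometry $g_t$. Consider the elements of $B$ whose codes begin with this word. Choose one of them for each continuation $a_{t+1}\dots a_{t+m}$ that occurs, and call the chosen set $E$.

Any two distinct $x,y\in E$ are split by a point $v\in W\cap D_n$, necessarily at a time in $[t,t+m)$. Thus $g_t^{-1}v$ splits $T^tx$ and $T^ty$ at a time less than $m$. In particular it belongs to $V_m$, and by \eqref{near} it lies within $\eps$ of $g_t^{-1}H$. By $(*)$, all the points $g_t^{-1}v$ so obtained lie in one affine subspace $W'$ of dimension $k-1$. So $T^tE$ is $(m,W')$-split. Since $T^t$ is injective on $E$, we get $\#E\le N_{k-1}(m)$.

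Thus within $B$ each initial word has at most $N_{k-1}(m)$ continuations by $m$ letters. Taking $t=0,m,2m,\dots$ gives $\#B\le N_{k-1}(m)^{\lceil n/m\rceil}$. It remains to note that $3+(7n/\eps)^3\le(8n/\eps)^3$.
\end{proof}

\subsection{Proof of the entropy theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_k=\limsup_n\frac1n\log N_k(n)$. Letting $n\to\infty$ in Proposition \ref{key} gives $h_k\le\frac1m\log N_{k-1}(m)$ for every $m$, and so $h_k\le h_{k-1}$. By \eqref{ends},
$$0\le h_{top}(\overline{\Sigma^+},\sigma)\le h_2\le h_1\le h_0=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Every word of $\overline\Sigma$ is a word of $\Sigma^+$, which settles $\overline\Sigma$. For the other two systems we count separated sets. The distance between two phase points on one side is the distance between their base points plus the angle between their directions.

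Fix $\delta>0$, and for each $n$ let $E_n\subset X$ be an $(n,\delta)$-separated set of largest cardinality. Cut the sides into pieces shorter than $\delta/2$, at points missed by the countably many orbits starting in $\bigcup_nE_n$. This produces a new table, with complexity $p'$. Two points with the same new word of length $n$ undergo the same reflections. If their initial directions differ by less than $\delta/2$, they are therefore not $(n,\delta)$-separated. Hence $\#E_n\le C_\delta\,p'(n)$. By Theorem \ref{main}, $T$ has zero entropy on $X$, and so on $\mathcal A$.

Finally, an $(n,\delta)$-separated set in $\overline\Omega$ can be perturbed to an $(n,\delta/2)$-separated set in $\Omega$. For some $J$ and $\delta'>0$ depending only on $\delta$, the map $(x_i)\mapsto x_{-J}$ sends the latter injectively to an $(n+2J,\delta')$-separated set in $X$. So $\overline\Omega$ has zero entropy too.
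\end{proof}

\section{Proof of the complexity result}
The table enters Proposition \ref{key} only through $\eps_m$. Lower bounds for the areas of triangles formed by unfolded vertices were used for a similar purpose in \cite{S1}. In the algebraic case they follow from Liouville's classical argument.

\begin{proof}[Proof of Theorem \ref{alg}]
Below, $C$ denotes constants depending only on the table. Normalize $Q$ by moving a vertex to $0$ and scaling by a rational number. The vertices, and the $3\times3$ matrices of the affine maps $\rho_a$, have entries in one number field. Choose a positive integer $M$ whose products with all these entries are algebraic integers. For $z\in V_m$, the coordinates of $M^mz$ are then algebraic integers whose conjugates have modulus at most $e^{Cm}$.

Let $\alpha\ne0$ be the squared distance between two points of $V_m$, or twice the area of a triangle with vertices in $V_m$. Then $M^{2m}\alpha$ is an algebraic integer of bounded degree whose conjugates have modulus at most $e^{Cm}$. Their product is a nonzero integer, so $\alpha\ge e^{-Cm}$. Since $V_m$ has diameter at most $2m$, we may take $\eps_m=e^{-Cm}$. Proposition \ref{key} becomes
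$$\log N_k(n)\le C(m+\log n)+\lceil n/m\rceil\log N_{k-1}(m).$$
With $k=1$ and $m=\lceil n^{1/2}\rceil$ this gives $\log N_1(n)\le Cn^{1/2}$. With $k=2$ and $m=\lceil n^{2/3}\rceil$ it then gives $\log N_2(n)\le Cn^{2/3}$. The theorem follows from \eqref{ends}.
\end{proof}

\end{document}
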